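# Almost all trees are determined by their chromatic symmetric function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stanley asked in 1995 whether every tree is determined by its chromatic symmetric function. We prove that almost every tree is. For every κ, the proportion of exceptions among trees with $n$ vertices is $O(n^{-\kappa})$. This holds for labelled and for unlabelled trees, and also when the degrees are restricted to a fixed set. The proof rests on a deterministic reconstruction criterion.

## 1. Introduction

The chromatic symmetric function of a simple graph $G$ is $X_G=\sum_c\prod_{v}t_{c(v)}$, summed over proper colourings $c:V(G)\to\{1,2,\dots\}$. Call a tree $T$ *determined* if every simple graph $G$ with $X_G=X_T$ is isomorphic to $T$. Stanley [17] asked whether every tree is determined. The affirmative answer is known as the tree isomorphism conjecture.

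### Previous results

The conjecture has been verified for trees with at most 29 vertices [7]. It has been proved for:

- spiders and 2-spiders [11, 8];
- caterpillars [3, 9];
- trees with exactly two vertices of degree at least three [19];
- trees of diameter at most five [1, 6];
- certain trees in which every internal vertex is adjacent to a leaf [20].

Orellana and Tomba [14] survey the known cases. They also reduce the conjecture to trees in which every internal vertex is adjacent to a leaf.

Each class in this list contains a vanishing proportion of all trees. To our knowledge, it was not known that even a positive proportion of trees are determined. For the adjacency spectrum the opposite holds: almost every tree has a cospectral mate [16].

Our starting point is a theorem of Orellana and Scott [13, Section 5]. A tree with one centroid can be rebuilt if one knows, for each *labelled* pair of edges, the sizes of the three components left when that pair is deleted. As they stress, $X_T$ supplies these triples without the labels. We show that in almost every tree the missing information can be recovered for the edges that have many vertices on both sides. An algebraic argument then recovers the rest of the tree.

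### New results

Let $\Omega$ be a set of positive integers containing $1$ and some integer at least $3$. An *$\Omega$-tree* is a tree all of whose degrees lie in $\Omega$. Its number of vertices is congruent to $2$ modulo $\omega=\gcd\{k-1:k\in\Omega\}$.

**Theorem 1.** *Let $T$ be chosen uniformly from the unlabelled $\Omega$-trees with $n$ vertices, or uniformly from the labelled ones. For every $\kappa>0$, as $n\to\infty$ with $n\equiv2\pmod\omega$,*
$$\Pr(T\text{ is not determined})=O(n^{-\kappa}).$$

Taking $\Omega=\{1,2,3,\dots\}$ gives the statement in the title. In particular, the number of distinct chromatic symmetric functions of $n$-vertex trees is asymptotic to the number of such trees, which is $(c+o(1))\,n^{-5/2}(2.955\ldots)^n$ by [15].

The error term is small enough for the conclusion to pass to any class of polynomial density. For example, almost all trees with two centroids are determined, since for even $n$ they form a proportion $\Theta(n^{-1/2})$ of all trees.

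To state the criterion behind Theorem 1, let $T$ be a tree with vertex set $V$ and $|V|=n$.

- A *limb* is the vertex set of one of the two components of $T-e$, for an edge $e$.
- $N(a)$ is the number of limbs of size $a$. Thus $N(a)=N(n-a)$.
- $\mathcal S=\{a:N(a)\ge1\}$, and an integer $a$ is *tied* if $N(a)\ge2$.
- The *$K$-blocks* are the components left after deleting every edge whose two limbs both have size greater than $K$.

**Theorem 2.** *Let $J,K,H$ be real numbers with $1\le J<K<n/12$ and $H\ge1$. Put $\mathcal S^*=\mathcal S\cap(J,n-J)$ and $\ell=(H+3)^2$. Then $T$ is determined if the following four conditions hold.*

**(C1)** *At most $H$ elements of $\mathcal S^*$ are tied. For each $s>J$, at most $H$ elements $b\in\mathcal S^*$ satisfy $b+s\in\mathcal S^*$.*

**(C2)** *For each positive integer $d$ less than the largest size of a $K$-block, every residue class modulo $d$ meets $(n/2,2n/3]\setminus\mathcal S$.*

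**(C3)** *Every limb of size greater than $K$ contains limbs of at least $\ell$ different sizes in $(J,K]$.*

**(C4)** *Every limb whose size is tied and lies in $(K,n/2]$ contains limbs of at least $\ell$ different sizes in $(K,n/4]$.*

We also prove a second criterion, which needs no arithmetic hypothesis.

**Theorem 3.** *Let $v$ be a vertex of $T$, and let $m$ be the largest size of a component of $T-v$. If the components of size less than $m$ have at least $2m$ vertices in total, then $T$ is determined. In particular, $T$ is determined if $T-v$ has a unique largest component and that component has fewer than $n/3$ vertices.*

We do not prove the conjecture for all trees. Theorem 1 is asymptotic, and we have not optimized its constants.

Section 2 contains preliminaries, and Section 3 proves Theorem 2. Sections 4 and 5 verify its hypotheses for random trees. Section 6 proves Theorem 3.

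## 2. Preliminaries

A simple graph with the chromatic symmetric function of a tree has the chromatic polynomial of a tree, so it is a tree of the same order. We therefore compare only trees.

A *connected partition* of a tree is a partition of its vertex set into sets that induce connected subgraphs. The $U$-polynomial [12] of $T$ is
$$U_T=\sum_{\pi}\prod_{C\in\pi}x_{|C|},$$
summed over the connected partitions of $T$. By Stanley's expansion [17, Theorem 2.5], $X_T=(-1)^nU_T(-\mathrm p_1,-\mathrm p_2,\dots)$, where the $\mathrm p_i$ are the power sums. These are algebraically independent, so $X_T=X_{T'}$ if and only if $U_T=U_{T'}$.

An ordered connected partition $(C_1,\dots,C_r)$ has *type* $(|C_1|,\dots,|C_r|)$. If $a_1+\dots+a_r=n$, the number of partitions of type $(a_1,\dots,a_r)$ is $\partial^rU_T/\partial x_{a_1}\cdots\partial x_{a_r}$. Taking $r=2$ shows that $U_T$ determines $N$ and $\mathcal S$.

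Any two limbs are nested, are disjoint, or cover $V$. Hence **two limbs of size at most $n/2$ are nested or disjoint**.

**Lemma 4.** *Let $a_1,\dots,a_r$ be positive integers with $a_0=n-(a_1+\dots+a_r)>0$. Suppose that no sum of two or more of $a_1,\dots,a_r$ lies in $\mathcal S$. Then an ordered partition $(C_1,\dots,C_r,C_0)$ of $V$ with $|C_i|=a_i$ is connected if and only if $C_1,\dots,C_r$ are limbs. Consequently $U_T$ determines the number of $r$-tuples of pairwise disjoint limbs of sizes $a_1,\dots,a_r$.*

*Proof.* Given a connected partition, contract its parts and root the resulting tree at $C_0$. For $i\ge1$, the union of $C_i$ and the parts below it is a limb. By hypothesis this union consists of $C_i$ alone.

Conversely, suppose that $C_1,\dots,C_r$ are limbs, and root $T$ at a vertex of $C_0$. Each of these limbs consists of a vertex and all its descendants, so $C_0$ is connected. ∎

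### Rooted trees

For a rooted tree $S$, let
$$F_S(z)=\sum_\pi z^{|C_0|}\prod_{C\in\pi,\ C\ne C_0}x_{|C|},$$
where $\pi$ runs over the connected partitions of $S$ and $C_0$ is the part containing the root. Let $L$ be the $\mathbb Z[x_1,x_2,\dots]$-linear map with $L(z^a)=x_a$ for $a\ge1$. Then $U_S=L(F_S)$. Put $G_S=F_S+U_S$.

The *branches* $S_1,\dots,S_k$ of $S$ are the components left when the root is deleted, each rooted at its neighbour of the old root. Each edge at the root is either kept or cut, so
$$F_S=z\,G_{S_1}\cdots G_{S_k}.\tag{1}$$

The next lemma is due to Aliste-Prieto, de Mier and Zamora [2]; see also [10]. We include the short proof.

**Lemma 5.** *$F_S$ determines the rooted tree $S$.*

*Proof.* If $S_i$ has $s$ vertices, then $G_{S_i}$ is $x_s$ plus a polynomial in $z,x_1,\dots,x_{s-1}$. It is therefore irreducible, and it is monic in $z$. By (1) and unique factorization, $F_S$ determines the multiset of the $G_{S_i}$. Since $F_{S_i}(z)=G_{S_i}(z)-G_{S_i}(0)$, the claim follows by induction. ∎

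### The skeleton

Let $K<n/2$. Root $T$ at a centroid, that is, at a vertex whose branches all have size at most $n/2$. The vertices with more than $K$ descendants, counting themselves, form a subtree $\Sigma$. Its edges are exactly the edges whose two limbs both have size greater than $K$.

Each $K$-block therefore contains exactly one vertex $v$ of $\Sigma$. Root the block at $v$, let $w_v$ be its size, and let $D_v(z)$ be its polynomial $F$. We call $(\Sigma,w)$ the *weighted skeleton*.

The branches of a block have size at most $K$, so $D_v$ involves no variable $x_a$ with $a>K$. Grouping the connected partitions of $T$ by their restrictions to $\Sigma$ gives
$$U_T=\sum_{\pi}\ \prod_{C\in\pi}L\Big(\prod_{v\in C}D_v\Big),\tag{2}$$
where $\pi$ runs over the connected partitions of $\Sigma$.

## 3. Proof of Theorem 2

Let $T$ satisfy (C1)–(C4), and let $T'$ be any tree with $U_{T'}=U_T$. The two trees have the same $N$ and $\mathcal S$. We assume nothing else about $T'$.

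### 3.1. Recovering the skeleton

**Proposition 6.** *The weighted skeletons of $T$ and $T'$ are isomorphic.*

*Proof.* Let $\mathcal L$ be the family of limbs of $T$ with size in $(K,n/2]$, and define $\mathcal L'$ likewise for $T'$.

The sizes and inclusions in $\mathcal L$ determine the weighted skeleton, as follows. Each $A\in\mathcal L$ gives a block, namely $A$ minus its proper subsets in $\mathcal L$. If $A$ is not maximal, this block is adjacent to the block of the least member properly containing $A$. The blocks of the maximal members are adjacent to one further block, $V\setminus\bigcup\mathcal L$. The only exception is when there are two limbs of size $n/2$; then there is no further block, and the blocks of these two limbs are adjacent.

It therefore suffices to find a bijection $\mathcal L\to\mathcal L'$ that preserves sizes, and preserves inclusion in both directions.

Call $b\in(J,K]$ a *marker* if $N(b)=1$. Let $M_b$ and $M'_b$ be the unique limbs of size $b$ in $T$ and $T'$. For $a\in(K,n/2]$, an *$a$-limb* is a limb of size $a$, and a marker $b$ *suits* $a$ if $a+b\notin\mathcal S$. Distinct $a$-limbs are disjoint, and each $a$-limb of $T$ either contains $M_b$ or is disjoint from it. We need three facts.

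**(i)** *If $b$ suits $a$, then $M_b$ lies in an $a$-limb if and only if $M'_b$ does.*

The number of $a$-limbs disjoint from $M_b$ is $N(a)-1$ if $M_b$ lies in an $a$-limb, and $N(a)$ otherwise. By Lemma 4 the corresponding number in $T'$ is the same.

**(ii)** *Suppose that $b$ and $c$ suit $a$, that each of $M_b,M_c$ lies in an $a$-limb, and that neither $b+c$ nor $a+b+c$ is in $\mathcal S$. Then $M_b,M_c$ lie in the same $a$-limb if and only if $M'_b,M'_c$ do.*

By Lemma 4, $M_b$ and $M_c$ are disjoint if and only if $M'_b$ and $M'_c$ are. If they meet, then in both trees they lie in the same $a$-limb. If they are disjoint, Lemma 4 shows that the number of $a$-limbs disjoint from both is the same in the two trees. This number is $N(a)-1$ if they lie in the same $a$-limb, and $N(a)-2$ otherwise.

**(iii)** *Given $A\in\mathcal L$ and at most five numbers $s\in(J,n/2+K]$, there is a marker $c$ with $M_c\subset A$ and with $c+s\notin\mathcal S$ for each of these $s$.*

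By (C3), $A$ contains limbs of at least $\ell$ sizes $c\in(J,K]$. At most $H$ of these sizes are tied. Since $c+s\le n/2+2K<n-J$, each $s$ excludes at most $H$ more by (C1). As $\ell>6H$, some size remains.

We now define the bijection. Given $A\in\mathcal L$ of size $a$, use (iii) to choose a marker $b$ that suits $a$ and has $M_b\subset A$. Let $A'$ be the $a$-limb of $T'$ containing $M'_b$, which exists by (i).

Suppose that $a$-limbs $A_1,A_2$ and markers $b_1,b_2$ produce $A_1',A_2'$ in this way. Apply (iii) to $A_1$ and the numbers $a,\ b_1,\ b_2,\ a+b_1,\ a+b_2$, obtaining a marker $c$. By (ii), $M'_c\subset A'_1$. Also by (ii), $M'_c\subset A'_2$ if and only if $A_1=A_2$. Thus $A_1'=A_2'$ if and only if $A_1=A_2$.

So $A\mapsto A'$ is independent of the choice of marker and is injective. It is bijective because both trees have $N(a)$ limbs of size $a$. Together with (i), this shows that for every marker $b$ that suits $|A|$,
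$$M_b\subset A\iff M'_b\subset A'.$$

Finally let $A_1,A_2\in\mathcal L$ with $|A_1|<|A_2|$. By (iii), choose a marker $b$ that suits both sizes and has $M_b\subset A_1$. Then
$$A_1\subset A_2\iff M_b\subset A_2\iff M'_b\subset A_2'\iff A_1'\subset A_2'.\qquad∎$$

### 3.2. Recovering the blocks

Identify the two weighted skeletons, and let $D'_v$ be the block polynomials of $T'$.

**Proposition 7.** *$D_v=D'_v$ for every $v\in\Sigma$.*

By Lemma 5, corresponding blocks are then isomorphic as rooted trees, so $T\cong T'$. Thus Proposition 7 completes the proof of Theorem 2.

*Proof.* We show that a discrepancy of lowest degree would satisfy a linear system that has only the zero solution.

**Step 1: the linear system.** Call $x_a$ *small* if $a\le K$. Define the *small degree* by giving each small $x_a$ degree $a$, and giving $z$ and all other variables degree $0$. Write
$$D_v=\sum_{i\ge0}D_{v,i}\,z^{w_v-i}.$$
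Here $D_{v,i}$ is a polynomial in the small variables, homogeneous of small degree $i$. We have $D_{v,0}=1$, and $D_{v,i}=0$ for $i\ge w_v$. The same holds for $D'_v$.

Suppose the proposition fails. Let $d$ be least such that $D_{v,d}\ne D'_{v,d}$ for some $v$. Then $1\le d<\max_v w_v$, so (C2) applies to $d$. In particular $d\le n/6+1\le n/4$.

Choose a monomial $\xi$ occurring in one of the differences $D_{v,d}-D'_{v,d}$. For each $v$, let $\theta_v$ be the coefficient of $\xi$ in $D_{v,d}-D'_{v,d}$. We shall show that every $\theta_v$ is zero, which is a contradiction.

From now on we identify a set $C$ of vertices of $\Sigma$ with the union of its blocks in $T$. Thus $|C|=\sum_{v\in C}w_v$. Put $\theta(C)=\sum_{v\in C}\theta_v$. Every limb with size in $(K,n-K)$ is such a union.

In (2), replace $D_v$ by $D'_v$ one vertex at a time. This writes $U_T-U_{T'}$ as a sum over $v$ of expressions of the form (2), with $D_v-D'_v$ at $v$ and with $D_u$ or $D'_u$ at each other vertex $u$.

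The difference $D_v-D'_v$ has no term of small degree below $d$. To find the terms of small degree $d$ in $U_T-U_{T'}$, we may therefore make three replacements:

- $D_v-D_v'$ becomes $(D_{v,d}-D'_{v,d})z^{w_v-d}$;
- the polynomial at each other vertex $u$ becomes $z^{w_u}$;
- $L(z^a)$ becomes $\bar x_a$, where $\bar x_a=x_a$ for $a>K$ and $\bar x_a=0$ for $a\le K$.

Taking the coefficient of $\xi$, as a polynomial in the variables that are not small, gives
$$\sum_\pi\sum_{C\in\pi}\theta(C)\,\bar x_{|C|-d}\prod_{C'\in\pi,\ C'\ne C}\bar x_{|C'|}=0.$$

Let $c_1,\dots,c_r>K$ be integers with sum $n-d$. Differentiating with respect to $x_{c_1},\dots,x_{c_r}$ yields
$$\sum_{i=1}^r\ \sum_{(C_1,\dots,C_r)}\theta(C_i)=0,\tag{3}$$
where the inner sum is over the ordered connected partitions of $\Sigma$ of type $(c_1,\dots,c_i+d,\dots,c_r)$. We use (3) only for $r\le3$.

**Step 2: untied sizes.** For $r=1$, equation (3) says that $\theta(V)=0$.

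For an integer $a\in(K,n-K)$, let $\tau(a)$ be the sum of $\theta(A)$ over all limbs $A$ of size $a$. If $K<a<a+d<n-K$, then (3) for the pair $(a,\,n-a-d)$ reads
$$\tau(a+d)-\tau(a)=0.$$
So $\tau$ is constant on each residue class modulo $d$. By (C2), each class contains a point where $\tau$ is an empty sum. Hence $\tau$ is identically zero. In particular,
$$\theta(A)=0\quad\text{for every limb }A\text{ whose size is untied and lies in }(K,n-K).\tag{4}$$

**Step 3: tied sizes.** Let $A$ be a limb of tied size $a\in(K,n/2]$. Put $a_i=a+id$, and let $j\ge1$ be least such that $a_j$ is not tied. By (C2), $a_j\le2n/3$. By (C1), $j\le H$.

Choose a limb $B\subseteq A$ of size $b\in(K,n/4]$ such that

- neither $b$ nor $b+d$ is tied, and
- $b+a_i\notin\mathcal S$ for $0\le i\le j$.

Such a limb exists. Indeed $b+d\le n/2$ and $b+a_i\le11n/12<n-J$. So by (C1) the two requirements exclude at most $2H+(H+1)H<\ell$ sizes, while (C4) provides at least $\ell$. Note that $B$ is the only limb of size $b$.

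Let $\sigma_i$ be the sum of $\theta$ over the limbs of size $a_i$ that are disjoint from $B$. For $0\le i<j$, apply (3) to the triple
$$(a_i,\ b,\ n-a_{i+1}-b),$$
whose last entry is at least $n/12>K$.

In each of the three types that occur, the first two entries have sum $a_i+b$ or $a_{i+1}+b$, which is not in $\mathcal S$. By Lemma 4, the partitions in question are exactly those in which $C_1$ and $C_2$ are disjoint limbs of the required sizes. (Such limbs are automatically unions of blocks.)

By (4), $\theta(C_2)=0$ in every case, and so $\theta(C_3)=-\theta(C_1)$. The three inner sums in (3) are therefore $\sigma_{i+1}$, $0$ and $-\sigma_i$. Thus $\sigma_0=\sigma_1=\dots=\sigma_j$, and $\sigma_j=0$ by (4).

The limbs of size $a$ that are disjoint from $B$ are exactly those other than $A$. Hence $\theta(A)=\tau(a)-\sigma_0=0$.

**Step 4: conclusion.** We have shown that $\theta$ vanishes on $V$ and on every limb with size in $(K,n/2]$. Taking complements, it vanishes on both sides of every edge of $\Sigma$. Each $\theta_v$ equals $\theta(V)$ minus the sum of $\theta$ over the components of $\Sigma-v$. So $\theta_v=0$ for all $v$. ∎

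## 4. Counting trees with prescribed limbs

Fix $\Omega$ and one of the two models in Theorem 1, and let $T$ be the random tree. Throughout, $n$ is large and
$$\lambda=n^{1/400},\qquad J=n/\lambda,\qquad H=\lambda^9,\qquad \ell=(H+3)^2,\qquad \Delta=\log^2n.$$
Implied constants may depend on $\Omega$ and on fixed integers called $k$, $r$ or $R$. An event is *negligible* if its probability is $O(n^{-\kappa})$ for every $\kappa$.

We use one classical enumeration result. Consider rooted trees with $p$ vertices in which every vertex has $k-1$ children for some $k\in\Omega$. In the unlabelled model, let $y_p$ be the number of their isomorphism classes. In the labelled model, let $y_p$ be the number of labelled ones divided by $p!$. Then $y_p=0$ unless $p\equiv1\pmod\omega$, and along that residue class
$$y_p\sim c\,\rho^{-p}p^{-3/2}\tag{5}$$
for constants $c,\rho>0$. In the unlabelled model $\rho<1$.

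For the unlabelled case see [15, 4] and [18, Section 9.2]. For the labelled case see [5, Theorem VI.6] and its periodic form, applied to the entire function $\sum_{k\in\Omega}u^{k-1}/(k-1)!$.

### Pieces and their mass

A *piece* is a tree with $k\ge0$ numbered half-edges, called *stubs*, attached to its vertices, such that all degrees lie in $\Omega$ when stubs are counted. A piece is *short* if:

- it has at least two stubs;
- all its degrees are at most $\Delta$; and
- the path between the vertices carrying stubs 1 and 2 has at most $\ell$ vertices.

In the unlabelled model, give each isomorphism class of pieces with $p$ vertices *mass* $\rho^p$. In the labelled model, give each piece on the vertex set $\{1,\dots,p\}$ mass $\rho^p/p!$. In both models, probability is proportional to mass.

The product rule for ordinary or exponential generating functions gives the following. Suppose every member of a family can be assembled, by joining stubs in a fixed pattern, from one piece in each of several given families. Then its mass is at most the product of their masses.

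Let $\mu_k(p)$ be the total mass of the pieces with $p$ vertices and $k$ stubs.

**Lemma 8.**

(a) *$\mu_0(n)\ge c'n^{-5/2}$ for some $c'>0$, and $\mu_k(p)=O(p^{k-5/2})$ for $k\ge1$.*

(b) *The short pieces with $p$ vertices and $k$ stubs have mass $O(\ell^4p^{k-7/2})$.*

(c) *The event that $T$ has a vertex of degree greater than $\Delta$ is negligible.*

*Proof.* (a) We have $\mu_1(p)=y_p\rho^p$. Completing the last stub to an edge that ends in a new leaf can be undone once that leaf is specified. Hence
$$\mu_k(p)\le\rho^{-1}(p+1)\,\mu_{k-1}(p+1)\qquad(k\ge1).\tag{6}$$
Both claims follow from (5) and (6).

(b) For $k\ge3$, inequality (6) also holds for short pieces. So it suffices to treat $k=2$. Call a piece with two stubs a *bead* if both stubs are at the same vertex. Let $\beta(t)=\sum_p\beta_pt^p$, where $\beta_p$ is the mass of the beads with $p$ vertices.

A piece with two stubs is uniquely a sequence of beads, one for each vertex on the path between its stubs. Thus
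$$\sum_p\mu_2(p)t^p=\sum_{h\ge1}\beta(t)^h.$$
By (a) this is finite for $0<t<1$. Hence $\beta(1)\le1$.

Beads with $q$ vertices and degrees at most $\Delta$ have mass $O(\Delta q^{-3/2})$. This follows as in (6), because the new leaf is one of at most $\Delta$ neighbours of the vertex carrying stub 1.

A short piece with $p$ vertices and two stubs consists of $h\le\ell$ beads, one of which has at least $p/\ell$ vertices. Choose $h$, the position of that bead, and all the other beads. The size of the remaining bead is then fixed. Since $\beta(1)\le1$, the total mass is
$$O\big(\ell^2\Delta(p/\ell)^{-3/2}\big)=O(\ell^4p^{-3/2}).$$

(c) A tree with a vertex of degree $h$ arises by joining an unordered collection of $h$ one-stub pieces to a new vertex. Let $\gamma_h$ be the total mass of such collections. Then $\sum_h\gamma_hu^h$ equals $\exp(u\sum_py_p\rho^p)$ in the labelled model and $\prod_p(1-u\rho^p)^{-y_p}$ in the unlabelled model. By (5), and since $\rho<1$ in the unlabelled model, this is finite for some $u>1$. The probability in question is therefore $O(n^{5/2}u^{-\Delta})$. ∎

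### Configurations of limbs

Let $A_1,\dots,A_r$ be distinct limbs with sizes in $(J,n/2)$. Their *shape* is the inclusion order they induce on $\{1,\dots,r\}$. For fixed $r$ there are boundedly many shapes.

Cutting the $r$ corresponding edges leaves $r+1$ pieces. The piece of $A_i$ is $A_i$ minus the chosen limbs properly contained in it. The *outer* piece is $V\setminus\bigcup A_i$. The sizes $p_0,\dots,p_r$ and the stub numbers $k_0,\dots,k_r$ of the pieces are determined by the shape and the limb sizes. We have $\sum k_i=2r$.

By Lemma 8(a), the probability that $T$ has limbs of given sizes and shape is
$$O\Big(n^{5/2}\prod_{i=0}^rp_i^{k_i-5/2}\Big)=O\Big(n^{-r/2}\prod_{i=0}^r\varphi_i\Big),\qquad \varphi_i=(p_i/n)^{k_i-5/2}.\tag{7}$$
If piece $i$ is also required to be short, Lemma 8(b) lets us multiply $\varphi_i$ by $\ell^4/p_i$.

A piece with at least three stubs has $\varphi_i\le1$. A piece with at least $J$ vertices has $\varphi_i\le\lambda^{3/2}$. The second bound covers every piece with one stub, since such a piece is a chosen limb or the complement of one.

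**Lemma 9.** *Let $n/2>a_1>\dots>a_r>J$ be integers. Define the gaps $g_1=n/2-a_1$ and $g_i=a_{i-1}-a_i$ for $i\ge2$. Then*
$$\Pr(a_1,\dots,a_r\in\mathcal S)=O\Big(\lambda^{3r}\prod_{i=1}^r g_i^{-1/2}\Big),\tag{8}$$
$$\Pr(a_1,\dots,a_r\text{ are all tied})=O\Big(\lambda^{6r}\prod_{i=1}^r g_i^{-1}\Big).\tag{9}$$

*Proof.* For (8), take one limb of each size and apply (7) to each shape. The pieces with one stub contribute at most $\lambda^{3(r+1)/2}\le\lambda^{3r}$.

If the piece of the limb of size $a_i$ has two stubs, then $i<r$ and the piece has at least $g_{i+1}$ vertices. If the outer piece has two stubs, it has at least $n-2a_1\ge g_1$ vertices. So the pieces with two stubs contribute at most $\prod_i(n/g_i)^{1/2}$. This gives (8).

For (9), take two limbs of each size and apply (7) with $2r$ in place of $r$. The pieces with one stub contribute at most $\lambda^{6r}$. Each gap is now used at most twice, so the pieces with two stubs contribute at most $\prod_i(n/g_i)$. ∎

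## 5. Proof of Theorem 1

Fix a positive integer $R$, and put
$$K_j=n\lambda^{-j/(2R+1)}\qquad(1\le j\le2R+1).$$
Then $K_1=o(n)$ and $K_{2R+1}=J$. Each ratio $K_j/K_{j+1}$ is a fixed positive power of $n$. We show that, with probability $1-O(n^{-R/4})$, Theorem 2 applies with $K=K_j$ for some $j$.

**Lemma 10.** *The failure of (C1) is negligible.*

*Proof.* Let $\mathcal M=\mathcal S\cap(J,n/2)$. Cover $(J,n/2)$ by at most $\lambda$ intervals of length $J/2$. Let $Y$ be any one of the following counts, where $s\le n$ is a positive integer:

1. the number of tied elements of $\mathcal M$;
2. the number of pairs $b<b'$ in $\mathcal M$ with $b+b'=s$;
3. the number of pairs $b<b'$ in $\mathcal M$ with $b'-b=s$ and $b\in I$, where $s>J$ and $I$ is one of the intervals.

We claim that for every fixed $r$, uniformly in $s$ and $I$,
$$\mathbb E\binom Yr=O(\lambda^{6r+1}\log^rn).\tag{10}$$
All gaps lie in $\frac12\mathbb Z\cap(0,n]$. In case 1, the claim follows by summing (9) over the gaps.

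In cases 2 and 3, a set of $r$ pairs involves $2r$ distinct sizes, and every $b$ is smaller than every $b'$. Let $g_1,\dots,g_{2r}$ be the gaps of these sizes. The first $r$ gaps determine the pairs, and $g_{r+2},\dots,g_{2r}$ are $g_2,\dots,g_r$ in some order. By (8),
$$\mathbb E\binom Yr=O\Big(\lambda^{6r}\sum_{g_2,\dots,g_r}\frac1{g_2\cdots g_r}\sum_{g_1}(g_1g_{r+1})^{-1/2}\Big),$$
where the sums run over the admissible values.

In case 2, once $g_2,\dots,g_r$ are fixed, $g_{r+1}$ is a constant minus $2g_1$. The inequality $(xy)^{-1/2}\le1/x+1/y$ then shows that the inner sum is $O(\log n)$. In case 3 we have $g_{r+1}\ge J/2$, so the inner sum is $O(\sqrt{n/J})=O(\lambda)$. This proves (10).

By Markov's inequality, $\Pr(Y\ge\lambda^7)=O(\lambda^{1-r}\log^rn)$. There are $O(n^2)$ counts and $r$ is arbitrary. So, outside a negligible event, every count is less than $\lambda^7$.

Assume this, and use the symmetry $a\mapsto n-a$. At most $2\lambda^7+1\le H$ elements of $\mathcal S^*$ are tied. For $s>J$, the pairs $b,b+s\in\mathcal S^*$ are of three kinds:

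- at most $2\lambda^8$ have both members strictly on the same side of $n/2$;
- at most $2\lambda^7+1$ have $b<n/2<b+s$, since then $b$ and $n-s-b$ are elements of $\mathcal M$ with sum $n-s$;
- at most two have a member equal to $n/2$.

The total is at most $H$. ∎

**Lemma 11.** *Outside a negligible event, for every positive integer $d\le K_1$, every residue class modulo $d$ meets $(n/2,2n/3]\setminus\mathcal S$.*

*Proof.* Suppose this fails for $d$. By symmetry, all members of some residue class modulo $d$ in $[n/3,n/2)$ belong to $\mathcal S$.

Fix $r$. Since $d=o(n)$, some multiple $h$ of $d$ lies in $[n/(8r),n/(7r)]$. Choose $a$ in the class with $h\le n/2-a<h+d$. Then $a,a-h,\dots,a-(r-1)h$ all lie in $[n/3,n/2)$, and hence in $\mathcal S$. All their gaps are at least $n/(8r)$.

By (8) and a union bound over $(a,h)$, such a progression exists with probability $O(n^2\lambda^{3r}n^{-r/2})$. As $r$ is arbitrary, the event is negligible. ∎

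Root each limb at its endpoint of the edge that defines it. Its branches are again limbs. A *heavy chain* of a limb $A$ starts at $A$ and repeatedly passes to a largest branch.

Suppose all degrees are at most $\Delta$. Then a limb of size $s\ge\Delta$ has a branch of size at least $(s-1)/(\Delta-1)\ge s/\Delta$. Hence, for $\Delta\le x<|A|$,
$$\text{the first member of the chain of size at most }x\text{ has size greater than }x/\Delta.\tag{11}$$

**Lemma 12.** *Outside a negligible event, for each $1\le j\le2R$, every limb of size greater than $K_j$ contains limbs of at least $\ell$ different sizes in $(K_{j+1},K_j]$.*

*Proof.* By Lemma 8(c) we may assume that all degrees are at most $\Delta$. Suppose the claim fails for $j$ and a limb $A$. Then a heavy chain of $A$ has fewer than $\ell$ members with size in $(K_{j+1},K_j]$.

Fix $r$. For $0\le i\le r$, let $A_i$ be the first member of the chain of size at most $K_j(2\Delta)^{-i}$. By (11), $|A_i|<|A_{i-1}|/2$ for $i\ge1$. For large $n$, all these sizes lie in $(K_{j+1},K_j]$. So each $A_{i-1}\setminus A_i$ is a short piece with two stubs and more than $J$ vertices.

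By Lemma 8(b), such pieces have total mass $O(\ell^4J^{-1/2})=O(n^{-1/4})$. The tree is assembled from $r$ of them and two one-stub pieces, and the total mass of all one-stub pieces is finite. The probability is therefore $O(n^{5/2-r/4})$, and $r$ is arbitrary. ∎

Call $j\in\{2,4,\dots,2R\}$ *bad* if some limb whose size is tied and lies in $(K_j,K_{j-1}]$ contains limbs of fewer than $\ell$ different sizes greater than $K_j$. Here the limb itself is counted.

**Lemma 13.** *The probability that all of $2,4,\dots,2R$ are bad is $O(n^{-R/4})$.*

*Proof.* Again assume that all degrees are at most $\Delta$, and suppose that all these indices are bad. For each even $j$, choose three limbs:

- a limb $A_j$ witnessing that $j$ is bad, of size $a_j$;
- a second limb $\tilde A_j$ of size $a_j$, necessarily disjoint from $A_j$;
- the first member $B_j$ of a heavy chain of $A_j$ whose size $b_j$ is at most $K_j$.

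By (11),
$$K_{j-1}\ge a_j>K_j\ge b_j>2K_{j+1}.$$
All chosen limbs with larger index have size at most $K_{j+1}$. We thus have $3R$ distinct limbs with sizes in $(J,n/2)$. Fix their shape and apply (7).

First consider the $2R+1$ pieces other than those of the $A_j$. If the piece of $\tilde A_j$ or of $B_j$ has two stubs, it arises by removing one limb of size at most $K_{j+1}$. It then has more than $K_{j+1}\ge J$ vertices. If the outer piece has two stubs, it has at least $n-2K_1\ge J$ vertices. So each of these $2R+1$ pieces contributes at most $\lambda^{3/2}$.

Now consider the piece of $A_j$, with $p$ vertices and $k$ stubs. No chosen limb has size strictly between $b_j$ and $a_j$. So this piece has stubs for the edges defining $A_j$ and $B_j$, which we number 1 and 2. The path between them has one vertex for each member of the chain of size greater than $K_j$. There are fewer than $\ell$ such members, so the piece is short. It contributes
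$$\psi_j=\ell^4p^{-1}(p/n)^{k-5/2}.$$

This factor depends only on the sizes with index at least $j$. Fix the sizes with index greater than $j$, and sum over $(a_j,b_j)$.

*If $k=2$,* then $p=a_j-b_j$. Since $b_j\le K_j<a_j$, each value of $p$ arises from at most $p$ pairs. Hence
$$\sum\psi_j\le\ell^4n^{1/2}\sum_{p\le n}p\cdot p^{-3/2}=O(\ell^4n).$$

*If $k\ge3$,* then $p$ is $a_j-b_j$ minus a fixed number. Each value of $p$ arises from at most $n$ pairs. Hence
$$\sum\psi_j\le\ell^4n\sum_{p\le n}(pn)^{-1/2}=O(\ell^4n).$$

Sum (7) over $(a_j,b_j)$ for $j=2,4,\dots,2R$ in that order, and then over shapes. The probability is
$$O\big(n^{-3R/2}\lambda^{3(2R+1)/2}(\ell^4n)^R\big)=O\big((\lambda^5\ell^4n^{-1/2})^R\big).$$
Since $\lambda^5\ell^4=O(n^{77/400})$, this is $O(n^{-R/4})$. ∎

*Proof of Theorem 1.* With probability $1-O(n^{-R/4})$, all degrees are at most $\Delta$, condition (C1) and the conclusions of Lemmas 11 and 12 hold, and some $j\in\{2,4,\dots,2R\}$ is not bad. Put $K=K_j$, so that $J<K<n/12$. We check the remaining conditions of Theorem 2.

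- **(C2).** Every $K$-block has at most $1+\Delta K_j\le K_1$ vertices, so Lemma 11 applies.
- **(C3).** This follows from Lemma 12, because $(K_{j+1},K_j]\subseteq(J,K]$.
- **(C4).** Note that $K_{j-1}\le n/4$. For limbs of size greater than $K_{j-1}$, use Lemma 12 with index $j-1$. For limbs of tied size in $(K_j,K_{j-1}]$, use the fact that $j$ is not bad.

By Theorem 2, $T$ is determined. Since $R$ is arbitrary, Theorem 1 follows. ∎

## 6. Proof of Theorem 3

Root $T$ at $v$. Suppose that $k$ branches have size $m$ and that the others have total size $q\ge2m$. Then $n>3m$.

A limb avoiding $v$ has size at most $m$, with equality only for those $k$ branches. A limb containing $v$ has size at least $n-m$. So $N(m)=k$, and $\mathcal S$ does not meet $(m,n-m)$.

Let $U_{T'}=U_T$, and root $T'$ at a centroid. Its branches have size at most $n/2$, and hence at most $m$. By the same reasoning, exactly $N(m)=k$ of them have size $m$, and the others have total size $q$. By (1),
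$$F_T=zQ\prod_{i=1}^k(x_m+E_i),\qquad F_{T'}=zQ'\prod_{i=1}^k(x_m+E'_i).$$
Here $Q,Q',E_i,E'_i$ are monic polynomials in $z$ over $\mathbb Z[x_1,\dots,x_{m-1}]$. The first two have degree $q$ and the others have degree $m$. All degrees below are in $z$.

No variable $x_b$ with $b>m$ occurs in $F_T$ or $F_{T'}$. Since $U_T=L(F_T)$, the coefficient of $z^b$ in $F_T$ is $\partial U_T/\partial x_b$ for each $b>m$. The same holds for $T'$. Thus
$$\deg(F_T-F_{T'})\le m.$$

Put $E=\sum E_i$ and $E'=\sum E'_i$; both have degree $m$. Comparing the coefficients of $x_m^k$ and of $x_m^{k-1}$ gives
$$\deg(Q-Q')<m,\qquad\deg(QE-Q'E')<m.$$
Therefore
$$Q(E-E')=(QE-Q'E')-(Q-Q')E'$$
has degree less than $2m\le q$. This forces $E=E'$. Then $(Q-Q')E$ has degree less than $m$, which forces $Q=Q'$.

Now $F_T-F_{T'}$ is divisible by $zQ$, whose degree exceeds $m$. So $F_T=F_{T'}$, and $T\cong T'$ by Lemma 5. ∎
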